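# The sign-pattern conjecture for cluster configuration spaces, in all Dynkin types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkani-Hamed, He and Lam conjectured that the connected components of a real cluster configuration space correspond to the sign patterns consistent with the extended $u$-equations. Calvo Cortes and Tillmann-Morris proved this in type $A$. We decide the correspondence in every type. It holds for $A_n,B_n,C_n,D_4,D_5,G_2$. It fails for $D_n$ ($n\ge6$), $E_6,E_7,E_8,F_4$, and no additional three-term equations can repair it. In type $D_n$ we show that all components are cells, and we give exact formulas for the numbers of components, consistent patterns and points over finite fields. No proof uses a computer.

## 1. Introduction

Let $D$ be a connected Dynkin diagram of rank $n$, and let $\Pi$ index its cluster variables. The *cluster configuration space* $\mathcal M_D$ of [AHL] is the smooth $n$-dimensional subvariety of $(\mathbb C^*)^\Pi$ defined by
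$$u_\gamma+\prod_{\omega\in\Pi}u_\omega^{(\omega\|\gamma)}=1\qquad(\gamma\in\Pi),$$
where $(\omega\|\gamma)$ is the compatibility degree. In type $A_n$ it is $\mathcal M_{0,n+3}$.

The $u_\gamma$ satisfy further identities $U+U'=1$ with $U,U'$ monomials, called *extended $u$-equations*. A sign pattern $s\in\{\pm\}^\Pi$ is *consistent* if it never makes both $U$ and $U'$ negative. Its *realization space* is the set of real points of $\mathcal M_D$ with signs $s$, and $s$ is *realizable* if this set is nonempty.

Conjecture 11.1 of [AHL] predicts that consistent patterns enumerate the components of $\mathcal M_D(\mathbb R)$. As in [CT], we take this to mean that the *sign map*
$$\pi_0(\mathcal M_D(\mathbb R))\longrightarrow\{\text{consistent sign patterns}\}$$
is a bijection.

### Previous results

- Calvo Cortes and Tillmann-Morris [CT] proved the conjecture in type $A$. They posed type $C$ as their Conjecture 4.1.
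- The components were counted in types $B$ and $C$ in [AHL, §7]. Makhlin [Ma, §5.2] proved that the sign map is injective in type $C$.
- In types $D_4$ and $D_5$, numerical point counts suggested 547 and 6388 components. Both numbers are left open in [AHL, §7.5].
- He, Wang, Zhang and Zhao [HWZZ] counted points of $\mathcal M_{D_n}$ over finite fields numerically for $n\le10$. They conjectured that the count is always a quasi-polynomial.

### New results

**Theorem 1.** *The sign map is a bijection if and only if $D$ is one of*
$$A_n,\quad B_n,\quad C_n,\quad D_4,\quad D_5,\quad G_2.$$
*In each of the types $D_n$ ($n\ge6$), $E_6$, $E_7$, $E_8$, $F_4$ there is a consistent sign pattern that is not realizable.*

The positive cases use only the equations that come from exchange relations of simply laced types, and their foldings. The counterexamples are consistent with *every* three-term identity among Laurent monomials in the $u_\gamma$.

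Let $T(x)$ be the power series with $T=xe^T$. Lagrange inversion gives
$$e^{aT(x)}=\sum_{k\ge0}a(a+k)^{k-1}\frac{x^k}{k!}.\tag{1}$$
A *cell* is a space homeomorphic to a Euclidean space.

**Theorem 2.** *For $n\ge4$, every nonempty realization space in type $D_n$ is a cell. The number of components of $\mathcal M_{D_n}(\mathbb R)$ is*
$$4(n+2)^{n-1}-(n+1)^{n-1}-2^{n-1}n!.$$
*The number of consistent sign patterns is*
$$2(n+2)^{n-1}-(n+1)^{n-1}+\frac{n!}{2}\,[x^n]\,\frac1{2e^{-2T(x)}+2x-1}.$$

| $n$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| components | 547 | 6388 | 91225 | 1541060 | 30056071 |
| consistent patterns | 547 | 6388 | 91305 | 1546660 | 30325319 |

Propositions 4.3 and 4.4 say exactly which patterns are realizable. The same model proves the quasi-polynomiality conjecture of [HWZZ]. Let $\varphi$ be Euler's function and put
$$P_d(x)=\sum_{k=0}^{d-1}d(d-k)^{k-1}\frac{x^k}{k!}.$$

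**Theorem 3.** *Use the integral model of $\mathcal M_{D_n}$ given by $F$-polynomials. If $\mathbb F_q$ has characteristic greater than $n$, then*
$$\#\mathcal M_{D_n}(\mathbb F_q)=(q-n)^{n-1}+(q-2)(q-1-n)^{n-1}+\sum_{\substack{2\le d<n\\ d\mid q-1}}\varphi(d)\left(\frac{n!\,[x^n]P_d^{(q-1)/d}}{q-1}-(q-1-n)^{n-1}\right).$$
*Each summand is a polynomial in $q$. The Euler characteristic of $\mathcal M_{D_n}(\mathbb C)$ is obtained by including all $d$ with $2\le d<n$ and setting $q=1$.*

One question remains open. In types $E_6,E_7,E_8,F_4$ we prove that the sign map is not surjective, but we do not decide whether it is injective. So we do not count the components in those four types. In type $D_n$ with $n\ge6$, even the equality of cardinalities fails.

## 2. Preliminaries

### 2.1 Standard facts

Let $\Lambda_D$ be the group of Laurent monomials in the $u_\gamma$, regarded as functions on $\mathcal M_D$. The $u_\gamma$ are multiplicatively independent modulo constants. So a sign pattern is a homomorphism $s:\Lambda_D\to\{\pm1\}$.

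We use three facts. In the first two, $D$ is simply laced.

**(F1)** Take a cluster variety of type $D$ whose extended exchange matrix has full rank. Then $\mathcal M_D$ is the locus where no cluster variable vanishes, modulo the automorphisms that rescale the variables. The group $\Lambda_D$ consists of the invariant Laurent monomials in the cluster and frozen variables. See [AHL, Theorem 4.2 and §§5–6].

**(F2)** Take any seed, with quiver $Q$ and $Y$-variables $y_1,\dots,y_n$. Mutation at $k$ acts by
$$y_k\mapsto y_k^{-1},\qquad y_j\mapsto y_j(1+y_k)\ \text{ if }j\to k,\qquad y_j\mapsto \frac{y_jy_k}{1+y_k}\ \text{ if }k\to j.$$
By (F1) and the separation formula [FZ, Corollary 6.3], $\mathcal M_D$ is the subset of the $y$-torus where no $F$-polynomial vanishes. The group $\Lambda_D$ is generated by the $y_i$ and the $F$-polynomials. The nonconstant $F$-polynomials are
$$F_M=\sum_e\chi(\mathrm{Gr}_e M)\,y^e,$$
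where $M$ runs over the indecomposable modules of the cluster-tilted algebra of the seed [DWZ]. The extended $u$-equations coming from exchange relations are
$$\frac{y}{1+y}+\frac1{1+y}=1,\tag{2}$$
where $y$ runs over the $Y$-variables of all seeds.

**(F3)** The types $B_{n-1},C_n,F_4,G_2$ are foldings of $D_n,A_{2n-1},E_6,D_4$ by a group $\Gamma$ of prime order. The folded configuration space is the $\Gamma$-fixed locus of the unfolded one, obtained by equating the $u$-variables in each orbit [AHL, §§2.14, 3.2]. The group $\Gamma$ permutes the variables of a seed whose quiver is a $\Gamma$-invariant orientation of the Dynkin diagram.

Call $s$ *weakly consistent* if it is consistent with the equations (2), or with their foldings in the multiply laced case. Call $s$ *strongly consistent* if there is no identity
$$\kappa_1m_1+\kappa_2m_2+\kappa_3m_3=0\qquad(\kappa_i\in\mathbb R^*,\ m_i\in\Lambda_D)$$
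in which the three numbers $\kappa_is(m_i)$ have the same sign. Then
$$\text{realizable}\Rightarrow\text{strongly consistent}\Rightarrow\text{consistent}\Rightarrow\text{weakly consistent}.$$

### 2.2 A criterion for strong consistency

The next lemma proves consistency without listing any equations.

Let $X$ be a topological space with continuous real functions $f_1,\dots,f_r$, such that $X^\circ=\{f_1\cdots f_r\ne0\}$ is dense. Suppose that fixed Laurent monomials $u_\gamma(f_1,\dots,f_r)$ define a map $X^\circ\to\mathcal M_D(\mathbb R)$. Each $\sigma\in\{\pm\}^r$ then induces a sign pattern.

Call two indices $k\ne l$ *independent* if each of $\{k\}$, $\{l\}$, $\{k,l\}$ is the exact set of indices of the functions vanishing at some point of $X$.

**Lemma 2.1.** *Let $K,L$ be disjoint sets of indices, with every $k\in K$ independent of every $l\in L$. Suppose that the three vectors obtained from $\sigma$ by reversing signs on $K$, on $L$, and on $K\cup L$ all occur on $X^\circ$. Then $\sigma$ induces a strongly consistent pattern.*

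*Proof.* Suppose $t_1+t_2+t_3=0$ is an identity whose terms have the same sign under $\sigma$. Multiply it by a Laurent monomial in the $f_k$ so that all exponents are nonnegative and no $f_k$ appears in all three terms. By density, the resulting identity holds on $X$.

Reversing $K$ gives a vector that occurs, so some index of $K$ appears in the identity. The same holds for $L$. Let $k\in K$ and $l\in L$ be any indices that appear.

Evaluating at a point where only $f_k$ vanishes shows that $f_k$ appears in exactly one term. The same holds for $f_l$. Evaluating where only $f_k$ and $f_l$ vanish shows that they appear in the same term.

Hence only one term, say $t_1$, involves indices from $K\cup L$. The terms $t_2,t_3$ keep their common sign under all three reversals, so each reversal must change the sign of $t_1$. This is impossible, because the third reversal is the composite of the first two. ∎

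## 3. Type $A$

We need the theorem of [CT], and we give a short proof.

**Proposition 3.1.** *In type $A_n$, the realization space of a weakly consistent pattern is a cell.*

*Proof.* Take the quiver $1\to\dots\to n$ and points $z_0,\dots,z_{n+1}$ of the affine line. Put
$$d_{ij}=z_j-z_i,\qquad y_i=d_{i,i+1}/d_{i-1,i}.\tag{3}$$
The $F$-polynomials are
$$1+y_{i+1}+y_{i+1}y_{i+2}+\dots+y_{i+1}\cdots y_{j-1}=d_{ij}/d_{i,i+1}.\tag{4}$$
So $\Lambda_{A_n}$ consists of the degree-zero monomials in the $d_{ij}$, $i<j$. A sign pattern is therefore a tournament on $\{0,\dots,n+1\}$ up to reversal, where $i\to j$ stands for $z_i<z_j$.

Mutating at $k$ and then deleting the vertex $k$ gives the seed (3) for the configuration with $z_k$ omitted. Hence, for all $i<j<k$, the ratio $y=d_{jk}/d_{ij}$ is a $Y$-variable, with $1+y=d_{ik}/d_{ij}$. Consistency with (2) says that the triangle $ijk$ is not cyclic.

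The tournament is thus a total order, and its realization space is an open simplex. ∎

## 4. Type $D$

### 4.1 The model

The oriented $n$-cycle is a quiver of type $D_n$, with $D_3=A_3$. The indecomposable modules of its cluster-tilted algebra are the uniserial modules of lengths $1,\dots,n-1$. So its $F$-polynomials are (4), with the indices of $y$ read modulo $n$ and $2\le j-i\le n$.

Put $\lambda=y_1\cdots y_n$. By (F2) and (3), $\mathcal M_{D_n}$ is the space of sequences $(z_i)_{i\in\mathbb Z}$ satisfying
$$z_{i+n}=\lambda z_i+\beta\quad(\lambda\ne0),\qquad z_i\ne z_j\ \text{ for }0<|i-j|\le n,\tag{5}$$
modulo affine maps of the line. This is the familiar picture of framed local systems on a punctured disc [FG]; closely related coordinates appear in [HWZZ].

We have $d_{i+n,j+n}=\lambda d_{ij}$. The group $\Lambda_{D_n}$ consists of the monomials in $\lambda$ and the $d_{ij}$ ($1\le i\le n$, $i<j\le i+n$) of total degree zero in the $d_{ij}$.

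Let $G$ be the graph on $\mathbb Z$ joining $i$ and $j$ when $0<|i-j|\le n$. A *signing* consists of a sign $\varepsilon$ and an orientation of $G$. We require that translation by $n$ preserves the orientation if $\varepsilon=+$, and reverses it if $\varepsilon=-$. A real sequence (5) *realizes* the signing if $\operatorname{sgn}\lambda=\varepsilon$ and $z_i<z_j$ whenever $i\to j$.

Sign patterns are signings up to reversing all arrows. The realization space of a pattern is the set of realizations of either of its signings, modulo increasing affine maps.

A signing can be restricted to any $k$ residue classes modulo $n$. After renumbering, this gives a signing with $k$ in place of $n$. Call a signing *admissible* if all its restrictions to three residue classes are realizable.

**Lemma 4.1.** *The signings of a weakly consistent pattern are admissible.*

*Proof.* On a cycle of length at least four, mutating at $k$ and deleting $k$ gives the seed (3) for the sequence with the class of $k$ omitted. Repeating this, the seed for any three classes appears as a full subseed of a seed of $D_n$. All $Y$-variables obtained by mutating this subseed are $Y$-variables of $D_n$. So the restricted pattern is weakly consistent of type $A_3$, and Proposition 3.1 applies. ∎

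**Lemma 4.2.** *An admissible signing has no directed cycle in $G$.*

*Proof.* Take a shortest directed cycle, with least vertex $i$. The two neighbours of $i$ on the cycle lie in $(i,i+n]$, so they are adjacent in $G$. A chord would give a shorter directed cycle, so the cycle is a triangle. It then involves at most three residue classes, which contradicts admissibility. ∎

We also use the standard criterion for difference constraints. Let $P\subseteq\mathbb Z$, and suppose that $P$ and the orientation on it are invariant under translation by $m$. A closed directed walk $C$ in the quotient digraph on $P/m\mathbb Z$ lifts to a walk from some $i$ to $i+w(C)m$. Call $w(C)$ its *winding number*. For $\mu\in\mathbb R$, consider the system
$$t_{i+m}=t_i+\mu,\qquad t_i<t_j\ \text{ whenever }i\to j\qquad(i,j\in P).\tag{6}$$

*The system (6) is solvable if and only if $\mu\,w(C)>0$ for every directed cycle $C$ of the quotient.*

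Indeed, write $t_i=h_i+\mu i/m$ with $h$ periodic. The inequalities become $h_i-h_j<\mu(j-i)/m$. Such a finite system is solvable exactly when the right sides have positive sum around every directed cycle.

### 4.2 The case $\lambda>0$

The Shi arrangement in $\mathbb R^k$ consists of the hyperplanes $t_j=t_i$ and $t_j=t_i+1$ for $i<j$. It has $(k+1)^{k-1}$ regions [Sh]. By (1),
$$\sum_{k=0}^n\binom nk(k+1)^{k-1}(n-k+1)^{n-k-1}=2(n+2)^{n-1}.\tag{7}$$

**Proposition 4.3.** *Every admissible signing with $\varepsilon=+$ is realizable, and its realization space is a cell. These signings give $2(n+2)^{n-1}-(n+1)^{n-1}$ sign patterns.*

*Proof.* Let $I=\{i:i\to i+n\}$ and $J=\mathbb Z\setminus I$. Both are unions of residue classes.

Every vertex of the quotient digraph on $I/n\mathbb Z$ has a loop of winding number $1$. A cycle with $w\le0$ could be extended by loops to a closed walk with $w=0$, contradicting Lemma 4.2. So (6) is solvable on $I$ with $m=n$ and $\mu=1$. Its solution set $R_I$ is a region of a Shi arrangement. Reversing the arrows on $J$ gives a Shi region $R_J$ in the same way.

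*Suppose one of $I,J$ is empty.* By reversal we may assume $J=\varnothing$. Normalize $z_0=0$ and $z_n=1$, so that $\beta=1$. Put
$$\phi_\lambda(t)=\frac{\lambda^t-1}{\lambda-1},\qquad \phi_1(t)=t.$$
This is a continuous family of increasing homeomorphisms from $\mathbb R$ onto $\{z:\lambda z+1>z\}$, with $\phi_\lambda(t+1)=\lambda\phi_\lambda(t)+1$. Setting $z_i=\phi_\lambda(t_i)$ identifies the realization space with the cell $\mathbb R_{>0}\times\{t\in R_I:t_0=0\}$.

*Suppose both are nonempty.* Consider a realization of a restriction that meets both $I$ and $J$. It has $\lambda\ne1$, and the fixed point of $z\mapsto\lambda z+\beta$ separates the points indexed by $I$ from those indexed by $J$. So within any three classes, all edges between $I$ and $J$ point the same way. Changing one class at a time shows that this holds throughout $G$.

Put $\eta=1$ if these edges point towards $I$, and $\eta=-1$ otherwise. Every realization has $\operatorname{sgn}(\lambda-1)=\eta$. Place the fixed point at $0$ and write
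$$z_i=\eta\lambda^{t_i}\quad(i\in I),\qquad z_j=-\eta\lambda^{t_j}\quad(j\in J).$$
This identifies the realization space with the product of an open interval and $(R_I\times R_J)/\mathbb R(1,\dots,1)$, which is a cell.

Conversely, all choices of $I$, of Shi regions and (in the second case) of $\eta$ give distinct realizable signings. By (7), the number of signings is
$$2(n+1)^{n-1}+2\big(2(n+2)^{n-1}-2(n+1)^{n-1}\big).$$
Dividing by two gives the number of patterns. ∎

### 4.3 The case $\lambda<0$

Let $\varepsilon=-$ and put $P=\{i:i+n\to i\}$. For each $i$, exactly one of $i$ and $i+n$ lies in $P$. In a realization we may take $\beta=0$, and then $P=\{i:z_i>0\}$. So an admissible signing satisfies:

$(*)$ *every edge between $P$ and its complement points towards $P$.*

The set $P/2n\mathbb Z$ has $n$ elements. The difference of two distinct elements has a unique representative in $(-n,n)$. Hence the quotient digraph on $P/2n\mathbb Z$ is a tournament $H$. Signings satisfying $(*)$ correspond bijectively to pairs $(P,H)$, with $2^n$ choices for $P$ and with $H$ arbitrary.

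Call a strongly connected component of $H$ with more than one vertex *positive* if all its directed cycles have $w>0$. Call it *negative* if they all have $w<0$.

**Proposition 4.4.** *Let $(P,H)$ be such a signing.*

1. *It is admissible if and only if every strongly connected component of $H$ is a single vertex, positive, or negative.*
2. *An admissible signing is realizable if and only if it does not have both a positive and a negative component. Its realization space is then a cell.*
3. *Every admissible signing gives a strongly consistent pattern.*

*Proof.* Put $t_i=\log z_i$ for $i\in P$, and $\mu=2\log|\lambda|$. Realizations with $\beta=0$ are exactly the solutions $(t,\mu)$ of (6) with $m=2n$. These form an open convex cone. Rescaling $z$ adds a constant to $t$, so a nonempty realization space is a cell. The cone is nonempty if and only if the directed cycles of $H$ all have $w>0$ or all have $w<0$.

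(1) Suppose the condition on components holds. Then no directed triangle has $w=0$. A tournament on three vertices has at most one cycle, so each restriction to three classes is realizable.

Conversely, suppose the signing is admissible, and fix a vertex $v$ in a nontrivial component. By Lemma 4.2, no nonempty closed directed walk has $w=0$. The winding numbers of such walks at $v$ are closed under addition, so they all have one sign. Any cycle of the component can be inserted arbitrarily often into a closed walk at $v$. So its winding number has that sign too.

(2) Every cycle lies in one component, so this follows from (1) and the first paragraph.

(3) Choose a set $K$ of edges inside the positive components whose reversal makes each of them transitive. Choose $L$ likewise for the negative components. Reversing $K$, $L$ or $K\cup L$ gives a realizable signing.

Apply Lemma 2.1 to
$$X=\{(z_1,\dots,z_n,\lambda)\in\mathbb R^n\times\mathbb R_{<0}\},$$
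with $\beta=0$ and with the functions $\lambda$ and $d_{ij}$. Each edge of $H$ corresponds to one function $d_{ij}$, which involves two residue classes. An edge of $K$ and an edge of $L$ involve disjoint pairs of classes. Fix $\lambda=-2$. At a generic point where one or both of these two functions vanish, no other function vanishes. So the two are independent, and the lemma applies. ∎

**Example ($D_6$).** Take $\lambda=-\rho<0$, $\beta=0$ and $z_i=(-1)^{i-1}x_i$ with $x_i>0$ for $1\le i\le6$. For $i<j$, a signing compares $x_j$ with $x_i$ if $j-i$ is even, and with $\rho x_i$ if $j-i$ is odd. Require
$$x_1<x_3,\quad x_3<\rho x_2,\quad x_2<\rho x_1,\qquad\quad x_4>x_6,\quad x_6>\rho x_5,\quad x_5>\rho x_4.$$
In the nine comparisons with $i\le3<j$, require $x_j$ to be the larger side. This pattern is strongly consistent by Proposition 4.4. But the first three inequalities force $\rho>1$, and the last three force $\rho<1$.

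### 4.4 Proof of Theorem 2

By Lemma 4.1 and Propositions 4.3 and 4.4, weak consistency, strong consistency and admissibility coincide in type $D_n$. Also, every nonempty realization space is a cell. It remains to count signings with $\varepsilon=-$.

For real $\lambda\ne0,\pm1$, consider the arrangement in $\mathbb R^n$ with hyperplanes
$$z_i=0\quad(1\le i\le n),\qquad z_j=z_i,\quad z_j=\lambda z_i\quad(1\le i<j\le n).$$
View a set of these equations as a graph. A connected piece has a one-dimensional solution space unless it contains an equation $z_i=0$ or a cycle forcing $z_i=\lambda^kz_i$ with $k\ne0$. In those cases its solution space is zero. So the intersection lattice does not depend on $\lambda$. By Zaslavsky's theorem [Za], neither does the number of regions.

For $\lambda=2$, a region is given by its set of positive coordinates and two Shi regions. By (7) there are $2(n+2)^{n-1}$ regions.

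For $\lambda=-2$, the regions correspond to the admissible signings without negative components. For $\lambda=-1/2$, they correspond to those without positive components. The two families meet in the $2^nn!$ signings with $H$ transitive. Hence there are
$$2(n+2)^{n-1}-2^{n-1}n!$$
realizable patterns with $\varepsilon=-$. Adding the count in Proposition 4.3 gives the first formula.

A tournament is a linearly ordered sequence of strongly connected components. Let $S_+$ and $S_-$ be the exponential generating functions of pairs $(P,H)$ consisting of one positive, respectively one negative, component. A single vertex contributes $2x$. The count of regions and (1) give
$$\frac1{1-2x-S_\pm}=e^{2T}.$$
So the admissible signings with $\varepsilon=-$ have generating function
$$\frac1{1-2x-S_+-S_-}=\frac1{2e^{-2T}+2x-1}.$$
This gives the second formula. ∎

A nontrivial component has at least three vertices. So every weakly consistent pattern is realizable when $n\le5$. For $n\ge6$, the example with $n-6$ single-vertex components added is strongly consistent and not realizable. This proves Theorem 1 in type $D$.

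**Remark.** Every nontrivial strongly connected tournament contains a directed triangle. So for $n\ge6$, a pattern is realizable if and only if all its restrictions to six residue classes are. Thus the 80 exceptional patterns of $D_6$ are the only obstructions beyond consistency.

## 5. Types $B$, $C$ and $G_2$

By (F3), a weakly consistent pattern of a folded type is a $\Gamma$-invariant weakly consistent pattern $s$ of the unfolded type. Its realization space is the $\Gamma$-fixed set of the realization space of $s$.

Smith's theorem says that a group of prime order $p$ acting on $\mathbb R^m$ has a fixed set that is acyclic mod $p$ [Br, Ch. III]. In particular, the fixed set is nonempty and connected. So it suffices to show that the realization space of $s$ is a cell.

For $C_n$ this is Proposition 3.1. For $G_2$ it is the case $D_4$ of Section 4. Since $B_2=C_2$, only $B_{n-1}$ with $n\ge4$ remains. By Lemma 4.1 and Proposition 4.3, it is enough to show that $s(\lambda)=+$.

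Mutate the oriented $n$-cycle at $3,4,\dots,n$, in this order. At each step, the product of the $Y$-variables at the vertices not yet mutated remains $\lambda$. The resulting quiver has arrows
$$3\to4\to\dots\to n,\qquad 1\to n\to2.$$
Now mutate at $1$. This gives an orientation of the Dynkin diagram that is invariant under exchanging $1$ and $2$. Its variables satisfy $\lambda=y_2'/y_1'$. The folding involution exchanges $y_1'$ and $y_2'$, so $s(\lambda)=+$.

This proves Theorem 1 in types $B$, $C$ and $G_2$. ∎

In particular, the consistent patterns of type $C_n$ are equinumerous with the components, as conjectured in [CT]. By [AHL, Proposition 7.6], their number in rank $n$ is $2^{n-1}(n+2)\,n!$.

## 6. Types $E_6$ and $F_4$

The obstruction in these types is Pappus's theorem. The construction is modelled on Ringel's perturbation of the Pappus configuration [Ri].

### 6.1 Heptagons

For vectors $v_i\in\mathbb R^3$, $i\in\mathbb Z/7$, write $[ijk]=\det(v_i,v_j,v_k)$. Let $N$ be the set of tuples with all $[i,i+1,i+2]=1$, modulo $SL_3(\mathbb R)$.

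Since $\gcd(3,7)=1$, these seven determinants can be varied independently by rescaling the vectors. So $N$ is a manifold of dimension $6$. Moreover, any small deformation of a tuple can be rescaled smoothly back into $N$.

Put $v_i^*=v_{i+3}\times v_{i+4}$. The tuple $v^*$ again has consecutive determinants $1$, and $v^{**}=v$. This gives an involution of $N$. Write $f^*$ for the pullback of a function $f$. Define
$$a_i=v_i^*\cdot v_i,\qquad b_i=[i-2,i,i+2],\qquad c_i=v_i^*\cdot v_{i+1},\qquad e_i=a_{i-1}a_{i+1}-1.$$
Then $a_i^*=a_i$ and $e_i^*=e_i$. The next lemma describes Scott's cluster structure on $\mathrm{Gr}(3,7)$ [Sc], with frozen variables set to $1$. We check it directly in order to identify the involution.

**Lemma 6.1.** *The 42 functions $a_i,b_i,b_i^*,c_i,c_i^*,e_i$ are the cluster variables of the coefficient-free cluster algebra of type $E_6$. The involution $*$ is the folding involution.*

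*Proof.* We claim that
$$\begin{aligned}a_{i-1}a_{i+1}&=1+e_i,& e_{i-1}e_{i+1}&=1+a_ib_ib_i^*,\\ c_{i-3}c^*_{i+2}&=1+b_i,& b_{i-1}b^*_{i+1}&=1+c_{i+3}e_i.\end{aligned}\tag{8}$$

The first relation is the definition of $e_i$. Since $v_i^*\cdot v_{i\pm2}=1$ and $v_i^*\cdot v_{i\pm3}=0$, multiplying determinants gives
$$b_ib_i^*=a_{i-2}a_ia_{i+2}-a_{i-2}-a_{i+2},$$
and the second relation follows.

The third relation, for $i=3$, is the Plücker relation $[134][235]=[123][345]+[135][234]$.

For the fourth, use $v_3^*\times v_5^*=c_2^*v_1-v_2$. Pairing with $v_3\times v_4$ gives $b_5^*=c_2^*c_0-1$. Pairing with $v_3\times v_5$ gives $e_4=c_2^*b_3-c_5^*$. Hence $b_3b_5^*-c_0e_4=c_0c_5^*-b_3=1$. Cyclic symmetry gives all other values of $i$.

The relations (8) and their images under $*$ are the exchange relations along the bipartite belt of the seed
$$c_0-b_3-e_4-b_3^*-c_0^*,\qquad\text{with }a_3\text{ attached to }e_4.$$
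In finite type, the belt contains every cluster variable [AHL, §2.3].

The recurrence $v_{i+3}=c^*_{i+3}v_{i+2}-c_{i-1}v_{i+1}+v_i$ shows that the functions separate the points of $N$. They are all rational in the six initial ones, and $\dim N=6$. So the initial six are algebraically independent. Finally, $*$ acts on the seed by the diagram automorphism. ∎

The $E_6$ exchange matrix has determinant $1$, so the rescaling group in (F1) is trivial. Thus $\Lambda_{E_6}$ is freely generated by these 42 variables, and a sign pattern is a choice of their signs. A pattern of type $F_4$ is a $*$-invariant choice.

**Lemma 6.2 (Pappus identity).**
$$e_0+a_2a_4b_1+a_3a_5b_6=b_0^*+b_0b_1b_6.\tag{9}$$

*Proof.* We use the formula
$$\det(v_i\times v_j,\,v_k\times v_l,\,v_r\times v_t)=[ijl][krt]-[ijk][lrt].$$
Put $\ell_j=v_j\times v_{j+3}$ for $j=1,2,3$, and $\Delta=\det(\ell_1,\ell_2,\ell_3)$. Then
$$\Delta=[145][236]-[124][356],\qquad b_0^*=[124][356]-1,\qquad e_0=[145][236]-1.$$
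So $\Delta=e_0-b_0^*$.

Now put $m=v_1\times v_6$. The same formula gives
$$\det(m,\ell_2,\ell_3)=-a_2b_1,\qquad \det(\ell_1,m,\ell_3)=b_1b_6,\qquad \det(\ell_1,\ell_2,m)=-a_5b_6.$$
By Cramer's rule,
$$\Delta\, m=-a_2b_1\,\ell_1+b_1b_6\,\ell_2-a_5b_6\,\ell_3.$$
The scalar products of $m,\ell_1,\ell_2,\ell_3$ with $v_0$ are $1,a_4,b_0,a_3$. This gives (9). ∎

### 6.2 The counterexample

Let $p\in N$ be given by
$$(v_0,\dots,v_6)=\begin{pmatrix}-\frac12&1&0&0&1&4&-1\\[2pt]-\frac14&-\frac12&1&0&0&1&-\frac12\\[2pt]-\frac12&-1&4&1&0&0&1\end{pmatrix}.$$
Direct calculation gives $v_i^*=gv_i$ for all $i$, where
$$g=\begin{pmatrix}0&-1&\frac12\\-1&0&-1\\\frac12&-1&0\end{pmatrix},\qquad\det g=1.$$
So $p$ is fixed by $*$. The cluster variables take the following values at $p$.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $a_i$ | $-1/4$ | $-1$ | $-8$ | $0$ | $0$ | $-8$ | $-1$ |
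| $b_i=b_i^*$ | $0$ | $1$ | $-1/2$ | $-3$ | $-3$ | $-1/2$ | $1$ |
| $c_i=c_i^*$ | $-1/2$ | $4$ | $-1$ | $1/2$ | $-1$ | $4$ | $-1/2$ |
| $e_i$ | $0$ | $1$ | $-1$ | $-1$ | $-1$ | $-1$ | $1$ |

Define a $*$-invariant pattern $\sigma$ as follows. Each variable that is nonzero at $p$ gets its sign at $p$. The remaining signs are
$$a_3<0,\qquad a_4<0,\qquad b_0<0,\qquad b_0^*<0,\qquad e_0>0.$$

**Proposition 6.3.** *In both types $E_6$ and $F_4$, the pattern $\sigma$ is strongly consistent and not realizable.*

*Proof.* Under $\sigma$, every term on the left of (9) is positive and every term on the right is negative. So $\sigma$ is not realizable in either type.

We next show that the four functions
$$a_3=[360],\quad a_4=[140],\quad b_0=[250],\quad b_0^*=\det(v_1\times v_2,v_3\times v_4,v_5\times v_6)$$
have independent differentials at $p$. Consider the four deformations
$$v_3\mapsto v_3+tv_4,\qquad v_4\mapsto v_4+tv_3,\qquad v_2\mapsto v_2+tv_1,\qquad v_1\mapsto v_1+tv_0.$$
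Each changes only the corresponding function in the list. The changes are $t/2$, $t/2$, $-t$ and $t$ respectively. Rescaling back into $N$ multiplies each function by a factor $1+O(t)$. Since all four vanish at $p$, their differentials are independent.

Let $X$ be a small neighbourhood of $p$ in the fixed locus of $*$. It is a manifold whose tangent space at $p$ is the $+1$-eigenspace of $*$. The covectors $da_3$, $da_4$ and $d(b_0+b_0^*)$ are invariant, so they remain independent on this eigenspace. Hence $a_3,a_4,b_0$ are part of a coordinate system on $X$ centred at $p$. Differentiating (9) on $X$ at $p$ gives
$$de_0=8\,da_3+8\,da_4+2\,db_0.\tag{10}$$

Apply Lemma 2.1 to $X$, with the 28 functions $a_i,b_i,c_i,e_i$ and with $K=\{a_3\}$, $L=\{a_4\}$. We check its hypotheses.

- Only $a_3,a_4,b_0,e_0$ have zeros on $X$. Each has nonzero differential, so $X^\circ$ is dense.
- For small $t>0$, take $(a_3,a_4,b_0)=(0,t,t)$, $(t,0,t)$ or $(0,0,t)$, with any remaining coordinates zero. By (10), $e_0\ne0$ at these points. So $a_3$ and $a_4$ are independent.
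- Now take $(a_3,a_4,b_0)=(2t,-t,-t)$, $(-t,2t,-t)$ or $(t,t,-t)$. By (10), $e_0>0$ at these points. They realize the three required reversals of $\sigma$.

The set $X^\circ$ maps to $\mathcal M_{F_4}(\mathbb R)\subset\mathcal M_{E_6}(\mathbb R)$. So the lemma gives strong consistency in both types. ∎

## 7. Types $E_7$ and $E_8$

**Lemma 7.1.** *Let $D'$ be obtained from a simply laced diagram $D$ by deleting a leaf. If $D'$ has a strongly consistent pattern that is not realizable, then so does $D$.*

*Proof.* Take a seed whose quiver is an orientation of $D$, and let $n$ be the deleted vertex. Representations of $D'$ are representations of $D$. So by (F2), $\Lambda_{D'}\subset\Lambda_D$, and forgetting $y_n$ maps $\mathcal M_D$ to $\mathcal M_{D'}$.

For a representation $M$ of $D$, let $M'$ be its largest subrepresentation vanishing at the vertex $n$. Then $F_M|_{y_n=0}=F_{M'}$. This is the product of the $F$-polynomials of the indecomposable summands of $M'$. Hence taking the coefficient of the lowest power of $y_n$ defines a homomorphism
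$$\operatorname{in}:\Lambda_D\to\Lambda_{D'},$$
which is the identity on $\Lambda_{D'}$.

Let $s'$ be the given pattern, and put $s=s'\circ\operatorname{in}$. A realization of $s$ would project to a realization of $s'$. So $s$ is not realizable.

Consider an identity $\sum_{i=1}^3\kappa_im_i=0$ on $\mathcal M_D$. Its lowest-order part in $y_n$ is an identity among two or three of the terms $\kappa_i\operatorname{in}(m_i)$. If there are three, they do not all have the same sign, because $s'$ is strongly consistent. If there are two, their monomials are equal and their coefficients are opposite, so their signs differ. Thus $s$ is strongly consistent. ∎

Apply the lemma to $E_6\subset E_7\subset E_8$, starting from Proposition 6.3. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

The model (5) is valid over any field, and the affine group acts freely on the sequences.

We first recall Athanasiadis's count for the Shi arrangement [At]. For $d\ge2$, consider the tuples in $(\mathbb Z/d)^k$ with $t_j\ne t_i,\,t_i+1$ for all $i<j$. Place the label $i$ at position $t_i$ of a cycle of length $d$. The labels must decrease along each run of occupied positions. So there are no such tuples if $k\ge d$.

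If $k<d$, mark one of the $d-k$ empty positions. A marked tuple is determined by the location of the mark and by a distribution of the labels among the $d-k$ gaps between empty positions. So there are $d(d-k)^k$ marked tuples and $d(d-k)^{k-1}$ tuples. Their exponential generating function is $P_d$. By (1), $P_d$ agrees with $e^{-dT(-x)}$ through degree $d$.

Suppose $\lambda\ne1$ has order $d$, and take $\beta=0$. We must count the $z\in(\mathbb F_q^*)^n$ with $z_j\ne z_i,\,\lambda z_i$ for $i<j$, up to scaling. The conditions only relate coordinates lying in the same one of the $(q-1)/d$ cosets of $\langle\lambda\rangle$. So the count is
$$\frac{n!\,[x^n]P_d^{(q-1)/d}}{q-1}.$$
For $d\ge n$, this equals $(q-1-n)^{n-1}$ by (1).

If $\lambda=1$, then $\beta\ne0$, and we take $\beta=1$. Let $p>n$ be the characteristic. The same argument with the cosets of $\mathbb F_p$, modulo translation, gives
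$$\frac{n!\,[x^n]P_p^{q/p}}{q}=(q-n)^{n-1}.$$

There are $q-2$ values $\lambda\ne0,1$, and $\varphi(d)$ of them have order $d$ for each divisor $d\ge2$ of $q-1$. Summing gives the formula.

Over the ring obtained from $\mathbb Z[1/n!]$ by adjoining the $n!$-th roots of unity, the count is a single polynomial, namely the one that includes every $d$. By Katz's theorem [Ka], its value at $q=1$ is the Euler characteristic. ∎

For $n=4$ the formula gives $q^4-16q^3+93q^2-231q+206$, plus $2$ when $q\equiv1\pmod3$. This agrees with the numerical result in [AHLT].

## References

[AHL] N. Arkani-Hamed, S. He, T. Lam, *Cluster configuration spaces of finite type*, SIGMA 17 (2021), 092.

[AHLT] N. Arkani-Hamed, S. He, T. Lam, H. Thomas, *Binary geometries, generalized particles and strings, and cluster algebras*, arXiv:1912.11764.

[At] C. Athanasiadis, *Characteristic polynomials of subspace arrangements and finite fields*, Adv. Math. 122 (1996).

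[Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[CT] V. Calvo Cortes, H. Tillmann-Morris, *Dihedral sign patterns in $\mathcal M_{0,n}$*, arXiv:2508.14714.

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).

[HWZZ] S. He, Y. Wang, Y. Zhang, P. Zhao, *Notes on worldsheet-like variables for cluster configuration spaces*, SIGMA 19 (2023), 045.

[Ka] N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).

[Ma] I. Makhlin, *Tropical cluster varieties of type C*, arXiv:2508.02941.

[Ri] G. Ringel, *Teilungen der Ebene durch Geraden oder topologische Geraden*, Math. Z. 64 (1956).

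[Sc] J. Scott, *Grassmannians and cluster algebras*, Proc. London Math. Soc. 92 (2006).

[Sh] J.-Y. Shi, *The Kazhdan–Lusztig Cells in Certain Affine Weyl Groups*, Lecture Notes in Math. 1179, Springer, 1986.

[Za] T. Zaslavsky, *Facing up to arrangements*, Mem. Amer. Math. Soc. 154 (1975).
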